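\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\me}{\mathsf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{\vartheta}
\newcommand{\dto}{\stackrel{d}{\to}}
\newcommand{\pto}{\stackrel{\P}{\to}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title{Domains of Attraction for Ranges of Extremal Processes and
Random Walks in Spaces of Growing Dimension}
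\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ranges of partial sums and partial maxima of i.i.d.\ random
vectors in $\R^d$ with the $\ell_p$ metric, in an arbitrary triangular
array. Jin and Molchanov gave sufficient conditions for three kinds of
convergence of these ranges to a limit built from a Poisson process. For
every finite $p$ we give conditions on a single step that are necessary
and sufficient for each kind, with no a priori assumptions. In particular,
for $1<p<\infty$, Gromov--Hausdorff convergence to such a limit implies
convergence up to linear isometric embeddings. We also characterise
Gromov--Hausdorff convergence for $p=\infty$ and describe all possible
Gromov--Hausdorff limits of random walks for finite $p$. For i.i.d.\
components with tail index $\alpha$, the range $\alpha<1$ is extended to
$\alpha<p$, with an exact condition on the dimension.
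\end{abstract}

\section{Introduction}

Let $X_1,X_2,\dots$ be i.i.d.\ random vectors in $\R^d$, where both the
distribution and the dimension $d=d(n)$ depend on $n$. Put $S_0=M_0=0$ and
\[
  S_k=X_1+\cdots+X_k,\qquad M_k=X_1\vee\cdots\vee X_k .
\]
The aim of this paper is to determine exactly when the sets of values of
these sequences, viewed as subsets of $\ell_p$, converge to the range of a
crinkled subordinator, and to find the limits of random walks when they
do not.

For $p=2$ and square integrable steps, Kabluchko and Marynych \cite{KM}
proved convergence of the range of the random walk to the Wiener spiral.
Their result was extended to $\ell_p$ metrics in \cite{Jin} and to
set-indexed sums in \cite{JMM}. Kabluchko, Marynych and Raschel
\cite{KMR} treated heavy-tailed steps for $p=2$ and introduced the
crinkled subordinator, whose jumps are mutually orthogonal.

The closest work is that of Jin and Molchanov \cite{JM}, which covers all
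$p\in[1,\infty]$, the \emph{random walk scheme} and the \emph{maximum
scheme}. Their Theorem~2.2 gives convergence in a space of counting
measures, up to linear isometric embeddings, and in the Gromov--Hausdorff
sense. It has three hypotheses: regular variation of the counting measure
of the components, absence of overlaps between large components, and a
bound on small steps. For random walks the last one forces the limiting
path to have finite length. Thus the tail index must be smaller than one,
although the limit exists for every index smaller than $p$. All these
papers give sufficient conditions only.

We prove three results. Theorem~\ref{th:main} gives, for every finite $p$
and both schemes, necessary and sufficient conditions for each of the
three conclusions of \cite{JM}. Apart from random walks with $p=1$ or
$p=2$, which have their own criteria, the hypotheses on overlaps and small
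steps are replaced by a condition on the one-dimensional marginals and a
scalar limit theorem. The limiting subordinator may have a drift, so the
Wiener spiral is included. Theorem~\ref{th:infty} deals with $p=\infty$.
Theorem~\ref{th:all} identifies all limits of random walks for finite $p$.

The main difficulty is necessity, since a metric space carries neither a
time parameter nor coordinates. We recover time from the triangle
inequality for the $p$th power of the limiting metric, and then recover
disjointness of supports from the growth of $p$th moments of sums. We
truncate each component at its own level rather than truncating whole
steps. This is a probabilistic form of the splitting of bounded sequences
in $L_p$ into equi-integrable and disjoint parts, which goes back to Kadec
and Pe{\l}czy\'nski \cite{KP}. Conditions on the $\ell_p$ norm of the
vector of standard deviations are familiar from \cite{PZ}. The matching of
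large jumps and the construction of embeddings follow \cite{KMR,JM}, time
discretisation was used in \cite{KM}, and sampling of coordinates is a
standard device from exchangeability theory \cite{Ald}.

Section~\ref{sec:results} contains the definitions and the results. They
are proved in Sections~\ref{sec:proof} and~\ref{sec:further}. Examples are
given in Section~\ref{sec:examples}, including a question left open in
\cite{JM}. The appendix collects the facts (F1)--(F5) used in the proofs
and a discretisation lemma.

\section{Ranges and their domains of attraction}
\label{sec:results}

\subsection{Limiting objects and modes of convergence}

Write $X_i=(X_{i1},\dots,X_{id})$. Normalising constants are absorbed in
$X_i$. In the maximum scheme the components are nonnegative. Let $Z_k$
stand for $S_k$ or $M_k$, put $Z_t=Z_{\lfloor t\rfloor}$ for real $t$, and
\[
  K_n(T)=\{Z_k:0\le k\le nT\}\subset\ell_p .
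\]
We write $\|\cdot\|$ for $\|\cdot\|_p$. A prime denotes an independent
copy, lattice operations are coordinatewise, and unspecified limits are
taken as $n\to\infty$. The Skorokhod space on $[0,\infty)$ with the $J_1$
topology is denoted by $\DD$.

For $x\in\ell_p$ (or $x\in c_0$ if $p=\infty$) let
$\me(x)=\sum_{j:x_j\ne0}\delta_{x_j}$ and $\|\me(x)\|=\|x\|$. As in
\cite{JM}, the space $\bN_p$ of these counting measures carries the metric
\[
  \dm_p(\mu,\tilde\mu)=\inf\{\|x-y\|:\me(x)=\mu,\ \me(y)=\tilde\mu\}.
\]
Vague convergence of measures on $\bN_p\setminus\{0\}$ is tested on bounded
continuous functions vanishing near $0$.

Let $p<\infty$. Let $\tau$ be a subordinator, not identically zero, with
drift $b$ and L\'evy measure $\Lambda$. Denote by $\bY_T$ the closure of
$\tau([0,T])$ with the metric $|x-y|^{1/p}$. If $b=0$ and $\tau$ has jumps
$x_k$ at times $t_k$, we identify $\bY_T$ with the closed range on $[0,T]$
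of the crinkled subordinator $Y_t=\sum_{t_k\le t}x_k^{1/p}e_k$ in $\ell_p$.

Further, let $\nu$ be a nonzero measure on $\bN_p\setminus\{0\}$ with
$\int\min(1,\|\mu\|^p)\,\nu(\mathrm d\mu)<\infty$. Let $(t_k,\mu_k)$ be the
points of a Poisson process with intensity $\mathrm dt\otimes\nu$, put
$\upsilon_t=\sum_{t_k\le t}\mu_k$, and let $\sY_T$ be the closure of
$\{\upsilon_t:t\le T\}$. Whenever $\nu$ is involved, $\tau$ is the
drift-free subordinator $\|\upsilon_t\|^p$.

The conclusions of \cite[Theorem~2.2]{JM} are the following. Each is
understood to hold \emph{for every $T>0$}, and (II) presupposes $b=0$.
\begin{enumerate}
\item[(I)] $\me(K_n(T))\dto\sY_T$ in the Hausdorff metric on $\bN_p$.
\item[(II)] There are a coupling and random linear isometric embeddings
  $U_n:\ell_p\to\ell_p$ such that the Hausdorff distance between $K_n(T)$
  and $U_n(\bY_T)$ tends to zero in probability.
\item[(III)] $K_n(T)\dto\bY_T$ in the Gromov--Hausdorff metric.
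\end{enumerate}
Clearly, (II) implies (III). The hypotheses used in \cite{JM} are these.
\begin{enumerate}
\item[(A)] $n\P\{\me(X_1)\in\cdot\}\to\nu$ vaguely on $\bN_p\setminus\{0\}$.
\item[(B)] $n^2\P\{\||X_1|\wedge|X_2|\|_\infty>\eps\}\to0$ for all $\eps>0$.
\item[(C)] $\lim_{s\downarrow0}\limsup_n
  n\E\big[\|X_1\|^r\one_{\|X_1\|\le s}\big]=0$, with $r=1$ for random walks
  and $r=p<\infty$ for maxima.
\end{enumerate}

\subsection{Main results}

Given a deterministic vector of thresholds $c=c^{(n)}\in[0,\infty)^d$, put
$\hat X_{ij}=X_{ij}\one_{|X_{ij}|>c_j}$, $\check X_i=X_i-\hat X_i$ and
\[
  \delta=\max_j n\P\{|X_{1j}|>c_j\},\qquad
  v_j=n\E\check X_{1j},\qquad \sigma_j^2=n\E\check X_{1j}^2 .
\]
Our first condition involves only the marginal distributions of $X_1$.
\begin{enumerate}
\item[(N)] There are thresholds such that $\|c\|\to0$, $\delta\to0$ and,
  in the random walk scheme, $\|v\|+\|\sigma\|\to0$.
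\item[(L)] For these thresholds, $\sum_{i\le n}\|\hat X_i\|^p\dto\tau_1$.
\end{enumerate}
Since $\|X_1-\hat X_1\|\le\|c\|\to0$, condition (L) says that
$n\P\{\|X_1\|^p>x\}\to\Lambda((x,\infty))$ at continuity points and
\begin{equation}\label{eq:drift}
  \lim_{s\downarrow0}\limsup_n
  \Big|n\E\big[\|\hat X_1\|^p\one_{\|\hat X_1\|\le s}\big]-b\Big|=0 .
\end{equation}
In particular, if $b=0$ and $\sum_{i\le n}\|X_i\|^p\dto\tau_1$, then (L)
follows from (N).

For random walks there are two other ways for $p$th powers of norms to add
up: orthogonality if $p=2$, and agreement of signs if $p=1$.
\begin{enumerate}
\item[(O)] $\sum_{i\le n}\|X_i\|^2\dto\tau_1$ and, for every $R>0$, the
  vector $X_1^R=X_1\one_{\|X_1\|\le R}$ satisfies
  \begin{equation}\label{eq:O}
    n\|\E X_1^R\|+\sup_{\|\theta\|=1}n\E\langle\theta,X_1^R\rangle^2\to0 .
  \end{equation}
\item[(P)] After changing the signs of a deterministic set of coordinates,
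  there are thresholds such that
  \begin{equation}\label{eq:P}
    \|c\|+\|\sigma\|+\|v^-\|\to0,\qquad \max_j n\P\{X_{1j}<-c_j\}\to0,
  \end{equation}
  and $\|v\|+\sum_{i\le n}\|\hat X_i\|\dto\tau_1$.
\end{enumerate}

\begin{theorem}\label{th:main}
Let $p\in[1,\infty)$. In either scheme the following hold.
\begin{enumerate}
\item[(a)] (I) holds if and only if (A), (N) and (L) hold.
\item[(b)] (II) holds if and only if (N) and (L) hold, except for random
  walks with $p=2$, where it is equivalent to (O).
\item[(c)] (III) holds if and only if (N) and (L) hold, except for random
  walks with $p=2$, where it is equivalent to (O), and random walks with
  $p=1$, where it is equivalent to (P).
\end{enumerate}
\end{theorem}

Thus (I) implies (II). If $b=0$, then (II) and (III) are equivalent except
for random walks with $p=1$. This exception is real, as
$X_1=\tau_{1/n}e_1$ shows. Every subordinator occurs as a limit: take
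$X_1=(\tau_{1/n}/k)^{1/p}\one_A$, where $A$ is an independent uniform
$k$-subset of $\{1,\dots,d\}$ and $nk/d\to0$, and use $c=0$. If $b=0$ and
$k\to\infty$, this array satisfies (II) but not (A).

For $p=\infty$, let $\Lambda$ be a nonzero measure on $(0,\infty)$ which is
finite on each $(x,\infty)$. Let $(t_k,x_k)$ be a Poisson process with
intensity $\mathrm dt\otimes\Lambda$, and let $\bY_T$ be the closed range
of $Y_t=\sum_{t_k\le t}x_ke_k$ in $c_0$. Under (A), $\nu$ need only be
finite away from $0$, and $\Lambda$ is its image under $\|\cdot\|_\infty$.

\begin{theorem}\label{th:infty}
Let $p=\infty$, and let $x>0$ run over the continuity points of $\Lambda$.
\begin{enumerate}
\item[(a)] For random walks, (III) holds if and only if
  $n\P\{\|X_1\|>x\}\to\Lambda((x,\infty))$ for all $x$ and
  \begin{equation}\label{eq:U}
    \Big(\|S_{nt}\|-\max_{i\le nt}\|X_i\|\Big)^+\pto0
    \quad\text{for all } t>0 .
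  \end{equation}
  Under (A) and (B), conclusions (I)--(III) all hold if and only if
  \eqref{eq:U} holds.
\item[(b)] For maxima, (III) holds if and only if
  $n\P\{\|(X_1'-M_{nt})^+\|>x\}\to\Lambda((x,\infty))$ for all $x$ and all
  $t\ge0$.
\end{enumerate}
\end{theorem}

This result is less explicit than Theorem~\ref{th:main}: its criteria
involve more than one step, and we do not characterise (I) and (II) for
$p=\infty$ without (A) and (B).

Finally, we describe all limits of random walks for $p<\infty$. Call a
L\'evy process $(\tau,L^1,L^2,\dots)$ in $\R_+\times\R^{\mathbb N}$
\emph{admissible} if, almost surely, the measures
$\Gamma^N=N^{-1}\sum_{a\le N}\delta_{L^a}$ converge weakly on $\DD$ to a
random measure $\Gamma$, and each function
$z\mapsto\sup_{t\le T}|z(t)|^p$ is uniformly integrable with respect to
$(\Gamma^N)$. Here $\tau$ may vanish. Put
\begin{equation}\label{eq:rho}
  \rho(s,t)^p=|\tau_t-\tau_s|+\int|z(t)-z(s)|^p\,\Gamma(\mathrm dz),
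\end{equation}
and let $\bX_T$ be the completion of the metric quotient of
$([0,T],\rho)$. By dominated convergence, $\rho$ is realised by a
c\`adl\`ag path in $L_p(\R_+)\oplus_pL_p(\Gamma)$, so $\bX_T$ is compact.

\begin{theorem}\label{th:all}
Consider the random walk scheme with $p\in[1,\infty)$.
\begin{enumerate}
\item[(a)] Assume that $\|S_n\|$ is tight, which is necessary for
  convergence of $K_n(1)$. Then every subsequence has a further
  subsequence along which $K_n(T)\dto\bX_T$ in the Gromov--Hausdorff
  metric for all $T$, for some admissible process.
\item[(b)] Every admissible process arises in this way.
\item[(c)] If in (a) the components of $X_1$ are i.i.d.\ and
  $d\to\infty$, then $\rho(s,t)^p=|\tau_t-\tau_s|+\E|L_{|t-s|}|^p$ for a
  real L\'evy process $L$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

We first express (N) through quantiles and show that it allows us to
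replace the steps by vectors with disjoint supports. This gives
sufficiency. Necessity is proved in
Lemmas~\ref{le:add}--\ref{le:I}, and the two exceptional cases are treated
last. For $\eps\in(0,1)$, let
$q_j(\eps)=\inf\{x\ge0:\P\{|Z_{nj}|>x\}\le\eps\}$.

\begin{lemma}\label{le:quant}
(i) Condition (N) holds if and only if $\|q(\eps)\|\to0$ for all $\eps$.
This is the case if
\begin{equation}\label{eq:overlap}
  \big\||Z_n|\wedge|Z_n'|\big\|\pto0 .
\end{equation}
(ii) If $\|S_n\|$ is tight, there are deterministic
$w=w^{(n)}\in(0,\infty)^d$ such that
\begin{equation}\label{eq:w}
  \|w\|=1\quad\text{and the family }
  \{S_{nj}/w_j:n\ge1,\ j\le d\}\text{ is tight}.
\end{equation}
For identically distributed components one can take $w_j=d^{-1/p}$.

\noindent
(iii) Under \eqref{eq:w}, the thresholds $c=\lambda w$ satisfy
$\lim_{\lambda\to\infty}\limsup_n\delta=0$, and
$\sup_{n,j}(|v_j|+\sigma_j)/w_j<\infty$ for each $\lambda>0$.
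\end{lemma}
\begin{proof}
Write $q=q(\eps)$. Since $\P\{|Z_{nj}|\ge q_j\}\ge\eps$, the variable
$\sum_jq_j^p\one_{|Z_{nj}|\wedge|Z'_{nj}|\ge q_j}$ has mean at least
$\eps^2\|q\|^p$. It is also at most $\|q\|^p$, so
\begin{equation}\label{eq:PZ}
  \P\Big\{\big\||Z_n|\wedge|Z_n'|\big\|^p\ge\eps^2\|q\|^p/2\Big\}
  \ge\eps^2/2 .
\end{equation}
Thus \eqref{eq:overlap} implies $\|q\|\to0$.

Suppose that $\|q(\eps)\|\to0$ for all $\eps$. Choose $\eps_n\to0$ with
$\|q(\eps_n)\|\to0$, and then positive thresholds with $\|c\|\to0$ and
$\max_jq_j(\eps_n)/c_j\to0$. Then $Z_{nj}/c_j\pto0$ along every sequence
$j=j(n)$. For maxima this gives $\delta\to0$. For sums, (F2) gives
$\delta\to0$ and $\max_j(|v_j|+\sigma_j)/c_j\to0$. Hence (N) holds.
Conversely, if $\delta\le\eps/2$, then $q_j\le c_j$ for maxima, and
$q_j\le(2/\eps)^{1/2}(|v_j|+\sigma_j)$ for sums by Chebyshev's inequality.

If $\|S_n\|$ is tight, then $C_k=\sup_n\|q(2^{-k})\|<\infty$ by
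\eqref{eq:PZ}. Take
$w=\sum_{k\ge1}2^{-k-1}q(2^{-k})/(1+C_k)+\gamma(1,\dots,1)$, with
$\gamma>0$ chosen to make $\|w\|=1$. This proves (ii). If (iii) failed, it
would fail along a subsequence and indices $j(n)$ for which $S_{nj}/w_j$
converges in distribution, contrary to (F2).
\end{proof}

Fix $T$ and arbitrary thresholds. Let $\hat Z_k$ be the sum or maximum of
$\hat X_1,\dots,\hat X_k$, let $N_j=\#\{i\le nT:\hat X_{ij}\ne0\}$, and put
\begin{gather*}
  H=\sum_{i\le nT}\|\hat X_i\|^p,\qquad
  G=\sum_{j:N_j\ge2}\Big(\sum_{i\le nT}|\hat X_{ij}|\Big)^p,\\
  h(R)=n\E\min(\|\hat X_1\|,R)^p,\qquad
  \Omega_R=\Big\{\max_{i\le nT}\|\hat X_i\|\le R\Big\}.
\end{gather*}
Tightness of $H$ does not depend on $T$.

\begin{lemma}\label{le:coll}
(i) If $\delta\le1$, then $\E[G\one_{\Omega_R}]\le\kappa\delta h(R)$, where
$\kappa=\kappa(p,T)\ge1$.

\noindent
(ii) $H$ is tight if and only if $\max_{i\le n}\|\hat X_i\|$ is tight and
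$h(R)$ is bounded for each $R$.

\noindent
(iii) If $\max_{i\le n}\|\hat X_i\|$ and $\|\hat Z_n\|$ are tight and
$\limsup_n\delta<1/(16\kappa(p,1))$, then $H$ is tight.
\end{lemma}
\begin{proof}
Let $N_j^i$ be the count $N_j$ with the $i$th step omitted. By H\"older's
inequality,
\[
  G\one_{\Omega_R}\le\sum_{i\le nT}\one_{\|\hat X_i\|\le R}\sum_j
  |\hat X_{ij}|^p(1+N_j^i)^{p-1}\one_{N_j^i\ge1}.
\]
The variable $N_j^i$ is independent of $X_i$ and binomial with mean at most
$T\delta$. Since $(1+N)^{p-1}\one_{N\ge1}\le e^{pN}-1$ and
$\E e^{pN_j^i}\le\exp\{T\delta(e^p-1)\}$, we obtain (i).

Now let $T=1$. The sum $H_R=\sum_{i\le n}\min(\|\hat X_i\|,R)^p$ is at most
$H$, with equality on $\Omega_R$. It has mean $h=h(R)$ and variance at most
$R^ph$. Hence $H_R/h\pto1$ along any subsequence on which $h\to\infty$, and
(ii) follows. For (iii), take $R$ so large that $\P(\Omega_R)\ge3/4$, and
suppose that $h\to\infty$ along a subsequence. By (i), eventually
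$\P(\Omega_R\cap\{G>h/4\})\le1/4$. Therefore
$\|\hat Z_n\|^p\ge H-G\ge h/4$ with probability at least $1/2-o(1)$, a
contradiction. Now apply (ii).
\end{proof}

\begin{lemma}\label{le:disj}
Assume (N) and that $H$ or $\max_{k\le n}\|Z_k\|$ is tight. Then $H$ is
tight, the vectors with components
$\tilde X_{ij}=\hat X_{ij}\one_{N_j=1}$, $i\le nT$, have disjoint supports,
and
\begin{gather}
  \max_{k\le nT}\Big\|Z_k-\sum_{i\le k}\tilde X_i\Big\|\pto0,
  \label{eq:approx}\\
  \sum_{i\le nT}\big(\|\hat X_i\|^p-\|\tilde X_i\|^p\big)
  =\sum_{i\le nT}\|\hat X_i-\tilde X_i\|^p\pto0 .\label{eq:approx2}
\end{gather}
In particular, both $\|Z_n\|^p$ and $\max_{k\le n}\|Z_k\|^p$ equal
$\sum_{i\le n}\|\hat X_i\|^p+o_\P(1)$.
\end{lemma}
\begin{proof}
We have $\max_{k\le nT}\|Z_k-\hat Z_k\|\pto0$. For maxima this quantity is
at most $\|c\|$, and for sums we add up (F3) over $j$ with $r=p$. Since
$\|\hat X_i\|\le2\max_{k\le n}\|Z_k\|$ for $i\le n$,
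Lemma~\ref{le:coll}(iii) shows that $H$ is tight in either case. Then
$G\pto0$ by parts (i) and (ii) of that lemma. Finally, $G$ bounds both
$\|\hat Z_k-\sum_{i\le k}\tilde X_i\|^p$ and the sum in
\eqref{eq:approx2}.
\end{proof}

\begin{lemma}\label{le:suff}
Conditions (N) and (L) imply (III). They imply (II) if $b=0$, and (I) if
(A) holds.
\end{lemma}
\begin{proof}
By (L), (F2) and \eqref{eq:approx2},
\begin{equation}\label{eq:tilde}
  \tilde\tau_n(t)=\sum_{i\le nt}\|\tilde X_i\|^p\dto\tau_t
  \quad\text{in the Skorokhod space on }[0,T].
\end{equation}
The set of partial sums of the $\tilde X_i$ is isometric to
$\tilde\tau_n([0,T])$ with the metric $|x-y|^{1/p}$. Convergence in $J_1$
implies Hausdorff convergence of closed ranges, so (III) follows from
\eqref{eq:approx}.

Let $b=0$. Couple so that \eqref{eq:tilde} holds almost surely, and extend
the coupling to the steps by conditional distributions. Take time changes
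$\phi_n$ of $[0,T]$ with $\tilde\tau_n\circ\phi_n\to\tau$ uniformly. Put
$U_ne_k=\tilde X_i/\|\tilde X_i\|$ if $t_k\le T$, $\phi_n(t_k)=i/n$ and
$\tilde X_i\ne0$, and put $U_ne_k=e_{d+k}$ otherwise. These are unit
vectors with disjoint supports, so $U_n$ is a linear isometric embedding.
Since $|x^{1/p}-y^{1/p}|^p\le|x-y|$,
\[
  \sup_{t\le T}\Big\|\sum_{i\le n\phi_n(t)}\tilde X_i-U_nY_t\Big\|^p
  \le\sum_{t\le T}
  \big|\Delta(\tilde\tau_n\circ\phi_n)(t)-\Delta\tau(t)\big|,
\]
where $\Delta$ denotes the jump. The jumps converge at each $t$, and their
totals converge to $\tau_T=\sum_{t\le T}\Delta\tau(t)$. By Scheff\'e's
lemma the right-hand side tends to zero. Each $U_n$ is determined by one of
countably many matchings of indices, so a nearly optimal one can be chosen
measurably. This proves (II).

Assume (A). The function $\dm_p^p$ is subadditive under addition of
counting measures. Hence \eqref{eq:approx} and \eqref{eq:approx2} give
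\begin{equation}\label{eq:me}
  \max_{k\le nT}\dm_p\Big(\me(Z_k),\sum_{i\le k}\me(\hat X_i)\Big)\pto0 .
\end{equation}
As $\|c\|\to0$, (A) also holds for $\hat X_1$. So the points
$(i/n,\me(\hat X_i))$ converge to the Poisson process $(t_k,\mu_k)$. For
all but countably many $s>0$, the finite set of partial sums of the marks
with norm greater than $s$ therefore converges to its Poisson counterpart.
Restoring the other marks moves each partial sum by at most
$(\sum_{i\le nT}\|\hat X_i\|^p\one_{\|\hat X_i\|\le s})^{1/p}$. This is
negligible as $n\to\infty$ and then $s\downarrow0$, by \eqref{eq:drift}.
The same holds for the limit, and \cite[Theorem~3.2]{Bil} yields (I).
\end{proof}

The next lemma recovers the time structure from the metric space.

\begin{lemma}\label{le:add}
In the random walk scheme, (III) implies that, for every integer $k\ge1$,
$\|S_{kn}\|^p\dto\tau_k$ and
\begin{equation}\label{eq:add}
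  \|S_{kn}\|^p-\sum_{a=1}^k\|S_{an}-S_{(a-1)n}\|^p\pto0 .
\end{equation}
\end{lemma}
\begin{proof}
For a compact metric space $(K,\varrho)$, consider the supremum of
$\varrho(x,z)^p-\varrho(x,y)^p-\varrho(y,z)^p$ over $x,y,z\in K$. This
functional is Gromov--Hausdorff continuous and vanishes at $\bY_T$. So its
value $\eps_n$ at $K_n(3k)$ tends to zero in probability. Likewise,
$(\diam K_n(T))^p\dto\tau_T$.

Split the first $3kn$ steps into three equal blocks. Let $D_1,D_2,D_3$ be
the $p$th powers of the diameters of the three pieces of the range, and let
$D=(\diam K_n(3k))^p$ and $E=\|S_{2kn}-S_{kn}\|^p\le D_2$. Joining two
points through the endpoints of the blocks gives
\begin{align*}
  D&\le\max(D_1+E+D_3,\ D_1+D_2,\ D_2+D_3)+2\eps_n\\
  &=D_1+D_2+D_3-\min(D_1,\,D_2-E,\,D_3)+2\eps_n .
\end{align*}
Both $D$ and $D_1+D_2+D_3$ converge in distribution to $\tau_{3k}$. By
(F4), the minimum tends to zero in probability. Its three arguments are
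independent, and $\P\{\tau_k>0\}>0$. Hence $D_2-E\pto0$, and so
$\|S_{kn}\|^p\dto\tau_k$.

The first term of \eqref{eq:add} exceeds the second by at most $k\eps_n$,
and both converge in distribution to $\tau_k$. Apply (F4) again.
\end{proof}

\begin{lemma}\label{le:nec}
Conditions (N) and (L) follow from (III) for maxima and for random walks
with $p\ne1,2$. They follow from (II) for random walks with $p=1$.
\end{lemma}
\begin{proof}
In all cases $\diam K_n(1)$ is tight and $\|Z_n\|^p\dto\tau_1$. By
Lemma~\ref{le:disj}, it suffices to prove (N).

\emph{Maxima.} Here $\diam K_n(T)=\|M_{nT}\|$, and
\[
  \|M_n\vee M_n'\|^p=\|M_n\|^p+\|M_n'\|^p-\|M_n\wedge M_n'\|^p .
\]
The left-hand side and $\|M_n\|^p+\|M_n'\|^p$ both converge in distribution
to $\tau_2$. So (F4) gives \eqref{eq:overlap}.

\emph{Random walks with $p\ne1,2$.} Fix $\eps$ and choose $R$ with
$\P\{\|S_n\|>R\}\le\eps/2$ for all $n$. Let $V,V_1,V_2,\dots$ be i.i.d.,
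distributed as $S_n$ given $\|S_n\|\le R$. The $j$th component of $V$ is at
least $q_j(\eps)$ in modulus with probability at least $\eps/2$. Thus
$q(\eps)\le2\E|V|/\eps$, and it suffices to show that $\|\E|V|\|\to0$.
Write $[V]=(\E\|V\|^p)^{1/p}$, which is a norm on random vectors.
Conditioning in \eqref{eq:add} on an event of probability at least $2^{-k}$
and using bounded convergence, we get
\begin{equation}\label{eq:mean}
  [V_1+\cdots+V_k]^p-k[V]^p\to0\quad\text{for every }k .
\end{equation}
If $p>2$, Jensen's inequality in each coordinate gives
$[V_1+\cdots+V_k]^p\ge k^{p/2}\|\E|V|\|^p$. Hence
$\limsup_n\|\E|V|\|^p\le k^{1-p/2}R^p$ for all $k$, as required.

Let $1<p<2$. Since $k\|\E V\|\le[V_1+\cdots+V_k]$, \eqref{eq:mean} gives
$\|\E V\|\to0$. Put $u=(\E|V|^p)^{1/p}$ coordinatewise, so that
$\|u\|=[V]\le R$. Let $V^\lambda$ retain those components of $V$ whose
modulus is at most $\lambda u_j$. Any subsequence has a further one along
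which $[V]^p\to e$ and $[V^\lambda]^p\to F_\lambda$ for all integers
$\lambda$. Let $F=\lim_\lambda F_\lambda$, and choose $\lambda_n\to\infty$
so slowly that $[V^{\lambda_n}]^p\to F$.

Put $W=V-V^{\lambda_n}$. Its $j$th component is nonzero with probability at
most $\lambda_n^{-p}$, and has absolute mean at most $u_j\lambda_n^{1-p}$.
Consequently, $\|\E|W|\|\to0$, $\|\E V^{\lambda_n}\|\to0$, and
\[
  [W_1+\cdots+W_k]^p\le k[W]^p(1+k^p\lambda_n^{-p})\to k(e-F).
\]
The inequality follows by separating, in each coordinate, the event that
two of the summands are nonzero. The centred sum of $k$ copies of
$V^\lambda$ has norm $[\,\cdot\,]$ at most $k^{1/2}\lambda R$, by a variance
bound. The centred sum of $k$ copies of $V^{\lambda_n}-V^\lambda$ has norm
at most $4k^{1/p}[V^{\lambda_n}-V^\lambda]$, by the von Bahr--Esseen
inequality in (F3). Thus \eqref{eq:mean} and the triangle inequality yield
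\[
  e^{1/p}\le k^{1/2-1/p}\lambda R+4(F-F_\lambda)^{1/p}+(e-F)^{1/p}.
\]
Letting $k\to\infty$ and then $\lambda\to\infty$ shows that $F=0$. Hence
$\|\E|V|\|\le[V^{\lambda_n}]+\|\E|W|\|\to0$.

\emph{Random walks with $p=1$, under (II).} Take $T=2$. There are
$y,y^*\in\bY_2$ with $\|S_n-U_ny\|+\|S_{2n}-U_ny^*\|\pto0$. One of $y,y^*$
is a restriction of the other to a set of coordinates. So either $y$ and
$y^*-y$ have disjoint supports, or $\|y^*-y\|=\|y\|-\|y^*\|$. By
\eqref{eq:add}, $(\|y\|-\|y^*\|)^+\pto0$. Linear isometric embeddings of
$\ell_1$ preserve disjointness of supports \cite{Lam}. Therefore
$\||S_n|\wedge|S_{2n}-S_n|\|\pto0$, which is \eqref{eq:overlap}.
\end{proof}

\begin{lemma}\label{le:I}
Conclusion (I) implies (A), (N) and (L).
\end{lemma}
\begin{proof}
By (I), $\max_{k\le nT}\|Z_k\|^p\dto\tau_T$. For maxima this is all that
was used above to prove \eqref{eq:overlap}. For sums we first show that
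\begin{equation}\label{eq:nofixed}
  \max_j\P\{|S_{nj}|>\eps\}\to0\quad\text{for all }\eps>0 .
\end{equation}
Suppose that $\P\{S_{nj}>\eps\}\ge2\gamma>0$ along a subsequence, with
$j=j(n)$; the other sign is treated in the same way. Choose $R$ with
$\P\{\max_{i\le n}\|S_i\|>R\}\le\gamma$. With probability at least
$\gamma^k$, in each of the first $k$ blocks of $n$ steps the $j$th
coordinate increases by more than $\eps$ and the walk stays within distance
$R$ of the start of the block.

Couple so that (I) holds almost surely for $T=k$. For large $n$, the above
event occurs with positive probability while the Hausdorff distance is less
than $\eps/2$. All elements of $\sY_k$ are submeasures of $\upsilon_k$. So
each of the $\eps$-separated numbers $S_{an,j}>a\eps$, $a\le k$, is within
$\eps/2$ of an atom of $\upsilon_k$, and these atoms are distinct. Hence
\[
  \sum_{a\le k}(a\eps/2)^p\le\|\upsilon_k\|^p\le(kR+\eps)^p,
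\]
which is false for large $k$. This proves \eqref{eq:nofixed}.

Let $J$ be the set of the $l$ largest components of $|S_n|$. Then
$\||S_n|\wedge|S_n'|\|\le\|S_n\one_{J^c}\|+\|S_n'\one_J\|$. The last term is
$o_\P(1)$ by \eqref{eq:nofixed} and independence. In the coupling with
$T=1$, the other term is at most $o_\P(1)$ plus the norm of $\upsilon_1$
with its $l$ atoms of largest modulus removed. Letting $l\to\infty$ gives
\eqref{eq:overlap}.

Thus (N) holds in both schemes, and (L) follows from Lemma~\ref{le:disj}.
By that lemma, $\me(Z_n)$ has maximal norm in $\me(K_n(1))$ up to
$o_\P(1)$. Since $\dm_p(\mu,\upsilon_1)^p\le\|\upsilon_1\|^p-\|\mu\|^p$ for
$\mu\in\sY_1$, we have $\me(Z_n)\dto\upsilon_1$. By \eqref{eq:me},
$\sum_{i\le n}\me(\hat X_i)\dto\upsilon_1$.

Put $\nu_n=n\P\{\me(\hat X_1)\in\cdot\}$ and $\mu f=\int f\dd\mu$. Taking
Laplace functionals gives
$\int(1-e^{-\mu f})\dd\nu_n\to\int(1-e^{-\mu f})\dd\nu$ for bounded
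continuous $f\ge0$ vanishing near zero. Fix such an $f_0$, and subtract the
relations for $f+f_0$ and $f$. We see that the finite measures
$(1-e^{-\mu f_0})\nu_n(\mathrm d\mu)$ have convergent Laplace functionals.
By (F5) they converge weakly, with respect to $\dm_\infty$, to
$(1-e^{-\mu f_0})\nu(\mathrm d\mu)$. As $f_0$ is arbitrary, $\nu_n\to\nu$
vaguely for $\dm_\infty$. The tails of the $p$-norm converge by (L), so
(F5) gives vague convergence for $\dm_p$. Since $\|c\|\to0$, (A) follows.
\end{proof}

\begin{lemma}\label{le:two}
For random walks with $p=2$, (III) is equivalent to (O). If $b=0$, then (O)
implies (II).
\end{lemma}
\begin{proof}
Put $m=\E X_1^R$, $C=\E[X_1^R\otimes X_1^R]$ and $a=n\tr C$. For a set $I$
of at most $nT$ indices, let
$Q=\|\sum_{i\in I}X_i^R\|^2-\sum_{i\in I}\|X_i^R\|^2$. Under \eqref{eq:O}
we have $n^2\tr C^2=o(a)$, and expanding the square gives
\begin{equation}\label{eq:Q}
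  \E Q^2\le2|I|^2\tr C^2+4|I|^3\langle Cm,m\rangle+|I|^4\|m\|^4=o(1+a).
\end{equation}

Assume (O). Then $a$ is bounded and $\max_{i\le nT}\|X_i\|$ is tight. So
$\|S_{nt}-S_{ns}\|^2-\sum_{ns<i\le nt}\|X_i\|^2\pto0$, and (III) follows
from (F2) and Lemma~\ref{le:skel}.

If also $b=0$, the steps of norm at most $s$ satisfy
$\E\|\sum_{i\le nT}X_i^s\|^2\le Tn\E\|X_1^s\|^2+o(1)$. By (F1), their
partial sums are uniformly negligible as $n\to\infty$ and then
$s\downarrow0$. The number of the remaining steps is tight, and
$n^2\E\langle X_1^R,X_2^R\rangle^2=n^2\tr C^2\to0$ for every $R$. Hence
Gram--Schmidt orthogonalisation, without normalising, changes these steps
by $o_\P(1)$. Letting $s\downarrow0$ slowly with $n$, we obtain orthogonal
vectors $\tilde X_i$ satisfying \eqref{eq:approx} and \eqref{eq:tilde}. The
proof of (II) in Lemma~\ref{le:suff} now applies, with orthogonality in
place of disjointness.

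Assume (III). By \eqref{eq:add}, $\langle S_n,S_n'\rangle\pto0$. For
$V=S_n\one_{\|S_n\|\le R}$ and a unit vector $\theta$, we have
$(\E\langle\theta,V\rangle^2)^2\le\E\langle V,V'\rangle^2\to0$. So
$\langle\theta_n,S_n\rangle\pto0$ for all unit vectors $\theta_n$. By (F2),
$\xi=\langle\theta_n,X_1\rangle$ satisfies $n\E\xi\one_{|\xi|\le R}\to0$ and
$n\E\xi^2\one_{|\xi|\le R}\to0$.

For each $R>0$, the sequence $n\P\{\|X_1\|>R\}$ is bounded. Indeed, no step
is longer than the diameter, and $\P\{\tau_T<R^2\}>0$ for small $T$. Since
$|\xi|\le\|X_1\|$, the Cauchy--Schwarz inequality allows us to replace
$\one_{|\xi|\le R}$ by $\one_{\|X_1\|\le R}$. This proves \eqref{eq:O}.

If $a\to\infty$ along a subsequence, then \eqref{eq:Q} and Chebyshev's
inequality give $\|\sum_{i\le n}X_i^R\|^2/a\pto1$. This is impossible,
because the sum equals $S_n$ with probability bounded away from zero. So
$a$ is bounded, and
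$\sum_{i\le n}\|X_i\|^2=\|S_n\|^2+o_\P(1)\dto\tau_1$.
\end{proof}

\begin{lemma}\label{le:one}
For random walks with $p=1$, (III) is equivalent to (P).
\end{lemma}
\begin{proof}
Suppose first that \eqref{eq:P} holds. Put $X_i^*=v^+/n+\hat X_i$ and
$\xi_i=\|v^+\|/n+\|\hat X_i\|$. Doob's inequality in each coordinate gives
$\max_{k\le nT}\|S_k-\sum_{i\le k}X_i^*\|\pto0$. For all $k\le l\le nT$,
\[
  0\le\sum_{k<i\le l}\xi_i-\Big\|\sum_{k<i\le l}X_i^*\Big\|\le
  G^*=2\sum_j\Big(Tv_j^++\sum_{i\le nT}\hat X_{ij}^+\Big)
  \one\{\hat X_{ij}<0\text{ for some }i\le nT\}.
\]
Positive and negative entries in a coordinate come from different steps. So
independence and \eqref{eq:P} give $\E[G^*\one_{\Omega_R}]=o(a)$, where
$a=\|v^+\|+h(R)$.

Under (P), $\max_{i\le nT}\|\hat X_i\|$ is tight and $a$ is bounded for
each $R$. The same holds under (III) and \eqref{eq:P}. Indeed, if
$a\to\infty$ along a subsequence for some large $R$, then, as in
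Lemma~\ref{le:coll}, $\|S_n\|/a\pto1$ on $\Omega_R$, contrary to tightness.
In both cases $G^*\pto0$, and so
\[
  \max_{k\le l\le nT}\Big|\|S_l-S_k\|-\sum_{k<i\le l}\xi_i\Big|\pto0 .
\]
By (F2), (P) therefore implies (III). By Lemma~\ref{le:add}, (III) together
with \eqref{eq:P} implies (P).

It remains to derive \eqref{eq:P} from (III). Take $w$ as in \eqref{eq:w}
and put $\zeta_j=S_{nj}/w_j$. By \eqref{eq:add},
$\|S_n^+\wedge(S_n')^-\|\pto0$, whence
$\sum_jw_j\E\min(1,\zeta_j^+,(\zeta_j')^-)\to0$. So there are sets $J_n$
such that $\sum_{j\notin J_n}w_j\to0$ and these expectations tend to zero
uniformly in $j\in J_n$. Change signs so that $\E\arctan\zeta_j\ge0$ for
all $j$.

Every limit law of $\zeta_{j(n)}$ with $j(n)\in J_n$ is then concentrated
on $[0,\infty)$, and so is the law of a subordinator at time one. By
tightness, the L\'evy measures $\pi$ of these subordinators satisfy
$\int\min(1,x)\dd\pi\le C$ with a common $C$. Take $c_j=\eta w_j$ for
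$j\in J_n$, where $\eta\in(0,1)$. By (F2),
\[
  \max_{j\in J_n}\big(n\P\{X_{1j}<-c_j\}+v_j^-/w_j\big)\to0,\qquad
  \limsup_n\max_{j\in J_n}\sigma_j^2/w_j^2\le C\eta .
\]
For $j\notin J_n$ take $c_j=\lambda w_j$ and use
Lemma~\ref{le:quant}(iii). Letting $\eta\to0$ and $\lambda\to\infty$ slowly
with $n$ gives \eqref{eq:P}.
\end{proof}

Theorem~\ref{th:main} follows from Lemmas~\ref{le:suff}
and~\ref{le:nec}--\ref{le:one}, since (II) implies (III).

\section{Proofs of Theorems~\ref{th:infty} and~\ref{th:all}}
\label{sec:further}

\begin{proof}[Proof of Theorem~\ref{th:infty}]
Let $\mathcal N_x(K)$ be the number of classes into which a compact metric
space $K$ splits when points joined by a chain with steps at most $x$ are
identified. If the Gromov--Hausdorff distance between $K$ and $\tilde K$ is
less than $\eta<x/2$, then
$\mathcal N_{x+2\eta}(\tilde K)\le\mathcal N_x(K)\le
\mathcal N_{x-2\eta}(\tilde K)$. Moreover,
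$\mathcal N_x(\bY_T)=1+\#\{k:t_k\le T,\ x_k>x\}$. So $\mathcal N_x$ is
almost surely continuous at $\bY_T$ if $\Lambda(\{x\})=0$.

(a) Assume (III). Then
$\P\{\mathcal N_x(K_n(T))=1,\ \diam K_n(T)>x\}\to0$, so
\[
  \P\Big\{\max_{i\le nT}\|X_i\|\le x<\diam K_n(T)\Big\}\to0
\]
for a dense set of $x$. The diameter is tight and is at least the maximal
step, so their difference is $o_\P(1)$. This gives \eqref{eq:U} and
$\max_{i\le n}\|X_i\|\dto\max_{t_k\le1}x_k$, which is the tail condition.

Conversely, assume both conditions. Any fixed number of steps is then
negligible. Put $l=\lfloor nt\rfloor$. We claim that
$\max_j\P\{|S_{lj}|>\eps\}\to0$. Otherwise, say,
$\P\{S_{lj}>\eps\}\ge2\gamma>0$ along a subsequence. Choose $R$ with
$\P\{\max_{i\le l}\|X_i\|>R\}\le\gamma$. With probability at least
$\gamma^k$, we have $\|S_{kl}\|>k\eps$ and $\max_{i\le kl}\|X_i\|\le R$.
For large $k$ this contradicts \eqref{eq:U}.

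Looking at a maximal component of $|X_i|$ and using independence, we get
\[
  \P\Big\{\|S_l\|<\max_{i\le l}\|X_i\|-\eps\Big\}
  \le l\,\P\{\|X_1\|>\eps\}\max_j\P\{|S_{l-1,j}|>\eps\}\to0 .
\]
Thus $\|S_{nt}-S_{ns}\|-\max_{ns<i\le nt}\|X_i\|\pto0$. Poisson convergence
of the points $(i/n,\|X_i\|)$ and Lemma~\ref{le:skel} yield (III).

Now assume (A), (B) and \eqref{eq:U}, and fix $s>0$. The event
$\{\max_{i\le nT}\|X_i\|\le s\}$ has probability bounded away from zero.
Conditionally on it, the steps are i.i.d.\ and $\|S_{nT}\|\le2s$ with
probability tending to one. By (F1), the conditioned walk then stays in the
ball of radius $60s$ with probability tending to one. The walk with steps
$X_i\one_{\|X_i\|\le s}$ is a delayed copy of it, and so does the same.
Hence deleting the steps of norm at most $s$ moves $K_n(T)$ by at most
$60s$ with probability tending to one. This gives the conclusion of
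\cite[Lemma~3.2]{JM}, the only place where (C) enters the proof of
\cite[Theorem~2.2]{JM}. So (I)--(III) hold.

(b) Let $A_n$ and $B_n$ count the indices $i\le nT$ with $\|X_i\|>x$ and
with $\|M_i-M_{i-1}\|>x$, respectively. Then
$\mathcal N_x(K_n(T))-1\le B_n\le A_n$ and
\[
  \E(A_n-B_n)=\sum_{i\le nT}f_n(i-1),\qquad
  f_n(k)=\P\{\|X_1\|>x\}-\P\{\|(X_1'-M_k)^+\|>x\},
\]
where $f_n$ is nonnegative and nondecreasing.

Assume (III). Since $\diam K_n(T)=\max_{i\le nT}\|X_i\|$, the criterion
holds for $t=0$. Then $A_n$ and $\mathcal N_x(K_n(T))-1$ have the same
Poisson limit. By (F4) and boundedness of $\E A_n^2$, we get
$\E(A_n-B_n)\to0$. Taking $T=t+1$ gives $nf_n(\lfloor nt\rfloor)\to0$, as
required.

Conversely, the criterion gives $\E(A_n-B_n)\to0$ for a dense set of $x$.
So $\max_{i\le nT}(\|X_i\|-\|M_i-M_{i-1}\|)\pto0$. Since
\[
  \max_{k<i\le l}\|M_i-M_{i-1}\|\le\|M_l-M_k\|\le\max_{k<i\le l}\|X_i\|,
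\]
the Gromov--Hausdorff distance from $K_n(T)$ to the range of
$\sum_{i\le k}\|X_i\|e_i$, $k\le nT$, is $o_\P(1)$. That range converges to
$\bY_T$ by Poisson convergence, since omitting the terms with
$\|X_i\|\le x$ moves it by at most $x$.
\end{proof}

Let $p<\infty$ again. Given $w$ satisfying \eqref{eq:w}, put
\[
  z_j(t)=S_{nt,j}/w_j,\qquad \Gamma_n=\sum_jw_j^p\delta_{z_j},\qquad
  \tau_n^\lambda(t)=\sum_{i\le nt}\|\hat X_i\|^p\quad\text{for }c=\lambda w .
\]
By (F2), the laws of all the $z_j$ form a tight family on $\DD$. So the
random probability measures $\Gamma_n$ are tight. If $\Gamma$ is a limit of
$\Gamma_n$, or of $\Gamma^N$ for an admissible process, then $\E\Gamma$ has
no fixed discontinuities. Indeed, stationarity of increments and the
Portmanteau theorem give
\[
  \E\Gamma\{|\Delta z(t)|>\eps\}
  \le\E\Gamma\Big\{\sup_{|u-s|\le\eta}|\Delta z(u)|\ge\eps\Big\}
\]
for $s,t>0$ and small $\eta>0$. For all but countably many $s$, the
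right-hand side vanishes as $\eta\downarrow0$.

\begin{lemma}\label{le:split}
Assume \eqref{eq:w}. Suppose that $\lambda_k\uparrow\infty$ and
$(\Gamma_n,\tau_n^{\lambda_1},\tau_n^{\lambda_2},\dots)\dto
(\Gamma,\tau^1,\tau^2,\dots)$, where $\E\Gamma$-almost no path has a jump
of modulus $\lambda_k$ for any $k$. Then
$\int\sup_{t\le T}|z(t)|^p\,\Gamma(\mathrm dz)<\infty$ almost surely for
all $T$, and $K_n(T)\dto\bX_T$, where $\bX_T$ is defined by \eqref{eq:rho}
with $\tau=\lim_k\tau^k$.
\end{lemma}
\begin{proof}
The differences $\tau^k-\tau^{k+1}$ are nondecreasing. So
$\tau^k\downarrow\tau$ locally uniformly, and $\tau$ is a subordinator. For
$c=\lambda_kw$ with $k$ large,
\[
  \int\sup_{t\le T}|z(t)|^p\,\Gamma_n(\mathrm dz)
  =\sum_j\max_{l\le nT}|S_{lj}|^p
  \le2^p\Big(\sum_j\max_{l\le nT}\Big|\sum_{i\le l}\check X_{ij}\Big|^p
  +H+G\Big).
\]
This is tight by (F3) and Lemmas~\ref{le:quant}(iii) and~\ref{le:coll}.
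Hence $\max_{l\le nT}\|S_l\|$ is tight, and the first assertion follows by
lower semicontinuity.

Fix $s<t\le T$, and put $I=(ns,nt]$ and $W=S_{nt}-S_{ns}$. Let
$g_k(z)=|z(t)-z(s)|^p$ if $z$ has no jump of modulus greater than
$\lambda_k$ in $(s,t]$, and $g_k(z)=0$ otherwise. Then
\[
  \|W\|^p=\int g_k\dd\Gamma_n+\|W^*\|^p,
\]
where $W^*$ is the restriction of $W$ to the coordinates $j$ with
$\hat X_{ij}\ne0$ for some $i\in I$. Let $U_j$ be the first such nonzero
entry, and let $U_j=0$ if there is none. Then
\[
  \|W^*-U\|^p\le\sum_{i\in I}\sum_j\one_{\hat X_{ij}\ne0}|W_j-X_{ij}|^p .
\]
Since $W-X_i$ is independent of $X_i$, the expectation of the right-hand
side over the event $\{\max_{i\in I}\|W-X_i\|\le R\}$ is at most
$T\delta R^p$. Moreover,
$0\le\tau_n^{\lambda_k}(t)-\tau_n^{\lambda_k}(s)-\|U\|^p\le G$. As $k$
grows, $H$ and $h(R)$ decrease, $\Omega_R$ increases, and
$\limsup_n\delta\to0$. By Lemma~\ref{le:coll}(i),
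\[
  \|W\|^p-\int g_k\dd\Gamma_n
  -\big(\tau_n^{\lambda_k}(t)-\tau_n^{\lambda_k}(s)\big)
\]
tends to zero in probability as $n\to\infty$ and then $k\to\infty$.

The function $g_k$ is continuous $\E\Gamma$-almost everywhere, and
$\sup_n\E\int g_k^2\dd\Gamma_n<\infty$ by (F3) with $r=2p$. So
$\int g_k\dd\Gamma_n\dto\int g_k\dd\Gamma$, jointly with
$\tau_n^{\lambda_k}$ and for finitely many pairs $(s,t)$. Also
$g_k(z)\uparrow|z(t)-z(s)|^p$. By \cite[Theorem~3.2]{Bil}, the distances
$\|S_{nt}-S_{ns}\|$ converge jointly to $\rho(s,t)$. Apply
Lemma~\ref{le:skel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
(a) Take $w$ from Lemma~\ref{le:quant}(ii) and $c=\lambda w$. By (F1),
$\max_{i\le n}\|\hat X_i\|$ is tight, and by (F3) so is $\|\hat S_n\|$. For
large $\lambda$, Lemma~\ref{le:coll}(iii) shows that $\tau_n^\lambda(1)$ is
tight. Extract a subsequence with $\Gamma_n\dto\Gamma$. Choose large
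$\lambda_k\uparrow\infty$ outside the countable set of exceptional jump
sizes, and extract a further subsequence using (F2). Then
Lemma~\ref{le:split} applies.

It remains to realise $(\tau,\Gamma)$ by an admissible process. Choose
$k(n)\to\infty$ so slowly that $\tau_n=\tau_n^{\lambda_{k(n)}}$ satisfies
$(\tau_n,\Gamma_n)\dto(\tau,\Gamma)$. Let $J_1,J_2,\dots$ be i.i.d.\ with
$\P\{J_1=j\}=w_j^p$, independent of the walk. Let $\pi_n$ be the
conditional law of $(\tau_n,\Gamma_n,z_{J_1},z_{J_2},\dots)$ given $(J_a)$.
Then $\E\pi_n$ converges to the law of $(\tau,\Gamma,L^1,L^2,\dots)$, where
the $L^a$ are conditionally i.i.d.\ with law $\Gamma$. In particular,
$(\pi_n)$ is tight. Let $\pi$ be a subsequential limit in distribution.
Almost every realisation of $\pi$ has the following three properties.

First, its $(\tau,\Gamma)$-marginal is the law found above, since that
marginal of $\pi_n$ is nonrandom. Second, $(\tau,L^1,L^2,\dots)$ is a
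L\'evy process under $\pi$. Indeed, the corresponding process is a random
walk under $\pi_n$, and stationarity and independence of increments pass to
the limit at continuity times and extend by right-continuity. Third, the
convergence and uniform integrability required for admissibility hold
$\pi$-almost surely, since they hold $\E\pi$-almost surely by the strong
law of large numbers. Any such realisation is the required process.

(b) Let $J_i$ be i.i.d.\ uniform on $\{1,\dots,n^3\}$, independent of the
given process. In $\R^n\times\R^{n^3}$ put
\[
  X_i=\Big(n^{-1/p}\big(L^a_{i/n}-L^a_{(i-1)/n}\big)_{a\le n},\
  \big(\tau_{i/n}-\tau_{(i-1)/n}\big)^{1/p}e_{J_i}\Big).
\]
With probability tending to one the $J_i$, $i\le nT$, are distinct. Then,
with $t_n=\lfloor nt\rfloor/n$ and $s_n=\lfloor ns\rfloor/n$,
\[
  \|S_{nt}-S_{ns}\|^p=|\tau_{t_n}-\tau_{s_n}|
  +\int|z(t_n)-z(s_n)|^p\,\Gamma^n(\mathrm dz).
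\]
The right-hand side converges almost surely to $\rho(s,t)^p$, by
admissibility and the absence of fixed discontinuities. Apply
Lemma~\ref{le:skel}.

(c) Take $w_j=d^{-1/p}$. Along a subsequence, $z_1$ converges to a L\'evy
process $L$. By the law of large numbers, $\Gamma$ is the law of $L$.
\end{proof}

\section{Examples}
\label{sec:examples}

Let $p<\infty$. If the components of $X_1$ are identically distributed,
with any dependence between them, Lemma~\ref{le:quant}(i) shows that (N) is
equivalent to
\begin{equation}\label{eq:marg}
  d^{1/p}Z_{n1}\pto0 .
\end{equation}

\begin{example}[Independent components]
Let $d\to\infty$ and $X_1=a_n^{-1}(\xi_1,\dots,\xi_d)$, where the $\xi_j$
are i.i.d.\ copies of $\xi$. Assume that $\P\{|\xi|>x\}$ is regularly
varying with index $-\alpha$, where $0<\alpha<p$, that
$\P\{\xi>x\}/\P\{|\xi|>x\}$ has a limit, and that
$nd\,\P\{|\xi|>a_n\}\to1$. Then $\sum_{i\le n}\|X_i\|^p\dto\tau_1$, with
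$b=0$ and $\Lambda((x,\infty))=x^{-\alpha/p}$. Also
$\sum_{i\le n}\me(X_i)$ converges to a Poisson process, so (A) follows as
at the end of the proof of Lemma~\ref{le:I}. By Theorem~\ref{th:main}, the
random walk satisfies all of (I)--(III) if and only if
\[
  d^{1/p}a_n^{-1}(\xi_1+\cdots+\xi_n)\pto0 .
\]
In contrast, (C) fails whenever $\alpha\ge1$.

Suppose that $\alpha<1$, or $\alpha=1$ and $\xi$ is symmetric, or
$1<\alpha<2$ and $\E\xi=0$. Then the condition holds for every
$d\to\infty$, because $a_n^{-1}(\xi_1+\cdots+\xi_n)=O_\P(d^{-1/\alpha+\eps})$
for all $\eps>0$ by Potter's bounds.

Next, put $u_n=|\E\xi|\,nd^{1/p}$ if $\xi$ has a finite nonzero mean, and
$u_n=(n\E\xi^2)^{1/2}d^{1/p}$ if $\E\xi=0$ and $\E\xi^2<\infty$. The
condition then reads $u_n/a_n\to0$. If $\P\{|\xi|>x\}\sim x^{-\alpha}$, it
becomes, respectively,
\[
  n^{1-1/\alpha}=o(d^{1/\alpha-1/p})\qquad\text{and}\qquad
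  n^{1/2-1/\alpha}=o(d^{1/\alpha-1/p}).
\]
If $u_n/a_n\to\gamma\in(0,\infty)$, apply Lemma~\ref{le:split} with
$w_j=d^{-1/p}$. Here $\tau_n^\lambda\dto\tau$ for each $\lambda$ by
Karamata's theorem, and $\Gamma$ is the law of a linear drift or of a
Brownian motion. The limiting metric is given, respectively, by
\[
  \rho(s,t)^p=|\tau_t-\tau_s|+\gamma^p|t-s|^p,\qquad
  \rho(s,t)^p=|\tau_t-\tau_s|+\gamma^p\,\E|N|^p\,|t-s|^{p/2},
\]
where $N$ is standard normal. If $u_n/a_n\to\infty$, normalising by $u_n$
instead gives these formulae with $\tau=0$ and $\gamma=1$.
\end{example}

\begin{example}[Logistic vectors]
Let $r>1$ and $d\to\infty$, and put
\[
  X_1=n^{-1}d^{-1/r}\zeta^{1/r}(\eta_1,\dots,\eta_d),
\]
where all variables are independent, $\E e^{-t\zeta}=e^{-t^{1/r}}$ and
$\P\{\eta_j\le x\}=e^{-x^{-r}}$. It is shown in \cite[Section~4.2]{JM} that
(A) holds for $p=\infty$ and fails for $p\le r$. The tail measure is
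\[
  \nu=\frac1{r\,\Gamma(1-1/r)}\int_0^\infty
  \P\{\Pi_\lambda\in\cdot\}\lambda^{-1-1/r}\dd\lambda,
\]
where $\Pi_\lambda$ is a Poisson process with intensity
$\lambda rx^{-r-1}\mathrm dx$ and $\Gamma$ is the gamma function. The case
$r<p<\infty$ and the random walk scheme are left open there.

Let $r<p<\infty$ and $W_d=d^{-1/r}\|(\eta_1,\dots,\eta_d)\|$. Then
$W_d\dto\|\Pi_1\|$. Truncating the $\eta_j$ at $xd^{1/r}$ gives
$\P\{W_d>x\}\le Cx^{-r}$, so the $W_d$ are uniformly integrable. Since
$x\P\{\zeta^{1/r}>x\}$ is bounded and tends to $1/\Gamma(1-1/r)$,
conditioning on $W_d$ yields
\[
  n\P\{\|X_1\|>x\}\to\frac{\E\|\Pi_1\|}{x\,\Gamma(1-1/r)}
  =\nu\{\|\mu\|>x\},\qquad n\P\{\|X_1\|>x\}\le C/x .
\]
So (A) holds by (F5), and $\sum_{i\le n}\|X_i\|^p\dto\tau_1$. The variables
$\zeta^{1/r}\eta_j$ are unit Fr\'echet. Thus $d^{1/r}M_{n1}$ is unit
Fr\'echet and $d^{1/r}S_{n1}/\log n\pto1$. By \eqref{eq:marg}, the maxima
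satisfy (I)--(III) for every $d\to\infty$. The random walk satisfies all of
them if and only if $\log n=o(d^{1/r-1/p})$.
\end{example}

\appendix
\section{Auxiliary results}

\begin{enumerate}
\item[(F1)] For sums of i.i.d.\ vectors in a Banach space,
  $\P\{\max_{k\le l}\|S_k\|>x\}\le9\P\{\|S_l\|>x/30\}$; see \cite{MS}.
\item[(F2)] Let $\xi_{n1},\xi_{n2},\dots$ be i.i.d.\ real variables for
  each $n$, and suppose that $\sum_{i\le n}\xi_{ni}$ converges in
  distribution. Then the partial sum processes converge in $\DD$ to a
  L\'evy process, which is a subordinator if the limit law is concentrated
  on $[0,\infty)$. The measures $n\P\{\xi_{n1}\in\cdot\}$ converge vaguely
  on $[-\infty,\infty]\setminus\{0\}$ to its L\'evy measure $\pi$. If
  $\pi(\{-x,x\})=0$, then $n\E\xi_{n1}\one_{|\xi_{n1}|\le x}$ converges to
  its drift for truncation at $x$, and
  $n\E\xi_{n1}^2\one_{|\xi_{n1}|\le x}$ converges to its Gaussian variance
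  plus $\int_{|y|\le x}y^2\dd\pi$. Conversely, these three convergences
  imply convergence of the sums. See \cite[Chapters~15 and~16]{Kal}.
\item[(F3)] By the inequalities of Doob and Rosenthal, for $r\ge1$,
  \[
    \E\max_{k\le nT}\Big|\sum_{i\le k}\check X_{ij}\Big|^r
    \le C(r,T)(c_j+|v_j|+\sigma_j)^r .
  \]
  For independent centred variables and $1\le p\le2$, we have
  $\E|\sum\xi_i|^p\le2\sum\E|\xi_i|^p$; see \cite{vBE}.
\item[(F4)] If $A_n\le B_n+o_\P(1)$ and both sequences converge in
  distribution to the same law, then $B_n-A_n\pto0$. Indeed, every joint
  limit satisfies $A\le B$ and $\E\arctan A=\E\arctan B$.
\item[(F5)] The metric $\dm_\infty$ induces vague convergence of counting
  measures \cite[Section~2.1]{JM}. Weak convergence of finite measures on
  $\bN_\infty$ is therefore equivalent to convergence of their Laplace
  functionals \cite[Theorem~4.11]{KalRM}. If $\nu_n\to\nu$ vaguely for
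  $\dm_\infty$ and
  $\nu_n\{\|\mu\|_p>s\}\to\nu\{\|\mu\|_p>s\}<\infty$ at all continuity
  points $s>0$, then $\nu_n\to\nu$ vaguely for $\dm_p$
  \cite[Lemma~C.4]{JM}.
\end{enumerate}

\begin{lemma}\label{le:skel}
Let $p\in[1,\infty]$, and let $(y_t)$ be a random c\`adl\`ag path in a
complete, possibly random, metric space with metric $\varrho$. Suppose that
$\|S_{nt}-S_{ns}\|\dto\varrho(y_s,y_t)$ jointly for any finitely many pairs
$(s,t)$. Then $K_n(T)$ converges in distribution to the closure of
$\{y_t:t\le T\}$ in the Gromov--Hausdorff metric.
\end{lemma}
\begin{proof}
Fix $\eps>0$. By right-continuity and (F1), there is $\eta>0$ such that
$\P\{\max_{k\le n\eta}\|S_k\|\le\eps/2\}\ge1/2$ for all large $n$. For an
integer $N$, put $l=\lceil nT/N\rceil$ and
$\gamma=\P\{\max_{k\le l}\|S_k\|>\eps\}$. Independence of blocks gives
$(1-\gamma)^{\lfloor n\eta/l\rfloor}\ge1/2$, so
$\limsup_n\gamma=O(1/N)$.

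Consider the $N$ blocks with endpoints $\lfloor naT/N\rfloor$,
$0\le a\le N$. Suppose that a block contains a point farther than $2\eps$
from the positions at both of its endpoints. Then the walk leaves the
$\eps$-ball around its starting position, and afterwards leaves the
$\eps$-ball around the exit position, both within the block. By the strong
Markov property this has probability at most $\gamma^2$. Hence the
positions at the endpoints form a $2\eps$-net of $K_n(T)$, except with
limiting probability $O(1/N)$.

These finite sets converge in distribution to $\{y_{aT/N}:0\le a\le N\}$.
As $N\to\infty$, the latter sets converge almost surely to the closed range
of $y$. The result follows from \cite[Theorem~3.2]{Bil}.
\end{proof}

\end{document}
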